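\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Dehn's problems on large sets of inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a $2$-generated simple group with decidable Word Problem and infinitely many conjugacy classes, in which no algorithm can tell apart more than finitely many of these classes. More generally, every computably enumerable equivalence relation is the conjugacy relation on the non-trivial elements of a $2$-generated simple group with decidable Word Problem. We also prove that in \emph{every} recursively presented group with undecidable Word Problem the Equality Problem is decidable only on negligible sets. This yields finitely presented groups in which it is decidable only on exponentially negligible sets. These results solve two problems of Miasnikov and Osin.
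\end{abstract}

\section{Introduction}

Let $G$ be a group generated by a finite set $X$, and let $F(X)$ be the set of reduced words over $X^{\pm1}$. The Word Problem (WP) asks whether a word represents $1$ in $G$. The Equality Problem (EP) and the Conjugacy Problem (CP) ask whether two words represent equal, respectively conjugate, elements. A \emph{partial algorithm} for one of these problems may run forever, but every answer it gives is correct. One says that EP or CP is \emph{decidable on} $S\subseteq F(X)$ if some partial algorithm for it halts on all of $S\times S$. We abbreviate ``computably enumerable'' to c.e., and call $G$ \emph{recursively presented} if the set of words equal to $1$ in $G$ is c.e.

Novikov and Boone showed that WP can be undecidable in a finitely presented group. Much later it was observed that the classical undecidable problems are often easy on most inputs \cite{KMSS}. This raised the question of how small the decidable part of Dehn's problems can be. Miasnikov and Osin \cite{MO} answered it for EP by constructing \emph{Dehn monsters}: infinite recursively presented groups in which no algorithm lists infinitely many distinct elements. Residually finite examples were then found by Klyachko and Mongush \cite{KM}.

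Miasnikov and Schupp \cite{MS} showed that a Dehn monster has \emph{algorithmically finite conjugation}. This means that it has infinitely many conjugacy classes, but no algorithm lists infinitely many pairwise non-conjugate elements. In those examples the difficulty is inherited from WP. Problem 3.9 of \cite{MO} asks whether WP can be decidable while CP is decidable only on sets that meet finitely many conjugacy classes. Our first theorem gives an affirmative answer in a strong form.

\begin{thm}\label{monster}
There is a $2$-generated torsion-free simple group $G$ with decidable WP and infinitely many conjugacy classes that has the following property. For every partial algorithm for CP, the pairs of non-trivial elements that it declares non-conjugate all come from finitely many conjugacy classes.

In particular, $G$ has algorithmically finite conjugation, and every set on which CP is decidable meets only finitely many conjugacy classes.
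\end{thm}

In a recursively presented group, conjugacy is a c.e.\ equivalence relation on words. Theorem \ref{monster} holds because decidability of WP puts no further restriction on this relation, apart from separating off the identity.

\begin{thm}\label{ceer}
Let $E$ be a c.e.\ equivalence relation on $\N$. There are a $2$-generated torsion-free simple group $G$ with decidable WP and a computable sequence of non-trivial elements $a_0,a_1,\ldots\in G$ such that every non-trivial element of $G$ is conjugate to some $a_i$, and $a_i$ is conjugate to $a_j$ if and only if $i\mathrel{E}j$.
\end{thm}

Earlier results prescribe the Turing degree or the time complexity of CP in a group with decidable WP; see \cite{MS} and the references there. Theorem \ref{ceer} prescribes the relation itself, on the whole group.

The proof rests on an effective form of Osin's embedding theorem \cite[Theorem 1.1]{O10}. We call a countable group \emph{computable} if it is given with a sequence of generators and an algorithm that decides which words in them are trivial.

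\begin{thm}\label{embed}
Every non-trivial torsion-free computable group $P$ embeds computably in a $2$-generated torsion-free simple group $G$ with decidable WP, in such a way that $P$ is malnormal and meets every conjugacy class of $G$.
\end{thm}

As in \cite{O10}, the group $G$ is a limit of relatively hyperbolic groups. To make the limit recursively presented, we search for each successive quotient and certify it by a local isoperimetric test. Tests of this kind go back to Gromov and Papasoglu \cite{Pap}, and were used for relative hyperbolicity by Dahmani and by Dahmani and Guirardel \cite{Dah,DG}. We need a version that does not take a solution of WP in the candidate group as input, so we prove it in full.

We now turn to EP. Let $S_n$ be the set of reduced words of length $n$, and put $\rho_n(S)=|S\cap S_n|/|S_n|$. The set $S$ is \emph{negligible} if $\rho_n(S)\to0$, \emph{strongly negligible} if the convergence is exponentially fast, and \emph{generic} if its complement is negligible.

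The main application of Dehn monsters in \cite{MO} is that their EP is decidable only on negligible sets. Problem 1.5 of \cite{MO} asks for a finitely presented group in which (a) EP is decidable only on negligible sets, or at least (b) EP is undecidable on every generic set. After a partial result of Gilman, Miasnikov and Osin \cite{GMO}, part (b) was solved by Cavaleri \cite{Cav} using amenable groups. Carnevale and Cavaleri \cite{CC} then proved that decidability of EP on a generic set always implies decidability of WP. We show that any non-negligible set is enough, so no monsters are needed.

\begin{thm}\label{zeroone}
Let $G$ be a recursively presented group with undecidable WP, and let $X$ be any finite generating set of $G$. If EP is decidable on $S\subseteq F(X)$, then $S$ is negligible. If moreover $G$ has no non-trivial amenable normal subgroup, then $S$ is strongly negligible.
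\end{thm}

\begin{coro}\label{fp}
Every finitely presented group with undecidable WP solves part \textup{(a)} of Problem \textup{1.5} of \cite{MO}. There is a finitely presented group in which, for every finite generating set, EP is decidable only on strongly negligible sets.
\end{coro}

Two limitations should be stated. The groups of Theorems \ref{monster}--\ref{embed} are defined by infinitely many relations, and we have not been able to make them finitely presented. We also do not settle the question from \cite{MO} of whether a Dehn monster can be amenable.

\section{Construction}

Throughout this section $X=\{x_1,x_2\}$.

\subsection{Relatively hyperbolic groups}

Let $G$ be a finitely generated torsion-free group that is hyperbolic relative to a finitely generated subgroup $P$. An element of $G$ is \emph{hyperbolic} if it is not conjugate into $P$. We use four known facts.

\begin{enumerate}
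\item[(R1)] $P$ is malnormal, that is, $f^{-1}Pf\cap P=\{1\}$ for $f\notin P$ \cite[Proposition 2.36]{O06}.

\item[(R2)] If $b\notin P$, then $bp$ is hyperbolic for all but finitely many $p\in P$ \cite[Lemma 4.4]{Oel}.

\item[(R3)] If $P\le P'$ and $P'$ is finitely generated, then $G*_PP'$ is hyperbolic relative to $P'$. Every hyperbolic element of $G$ lies in a maximal cyclic subgroup $\langle e\rangle$, and $G$ is hyperbolic relative to $\{P,\langle e\rangle\}$. For $1\ne a\in P$, the HNN-extension $\langle G,t\mid t^{-1}et=a\rangle$ is then hyperbolic relative to $P$. See \cite{Oel,Dcomb} and \cite[Section 2]{O10}.

\item[(R4)] Let $H\le G$ be a non-cyclic subgroup containing a hyperbolic element, and let $T\subseteq G$ be finite. Then there is an epimorphism $\eta\colon G\to\overline G$, injective on $P$, such that $\overline G$ is torsion-free and hyperbolic relative to $\eta(P)$, $\eta(T)\subseteq\eta(H)$, and $\eta(H)$ contains a hyperbolic element. This is \cite[Theorem 2.4]{O10}. It applies because such a subgroup $H$ of a torsion-free group is suitable in the sense of that paper \cite[Section 3]{AMO}.
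\end{enumerate}

Let $P$ be a non-trivial torsion-free group with a finite generating set $Y\not\ni1$. For a finite set $R$ of words over $X\cup Y$, put
$$G(P,R)=(P*F(X))/\langle\langle R\rangle\rangle .$$

\begin{defi}
The set $R$ is \emph{admissible} for $P$ if $G=G(P,R)$ satisfies the following conditions.
\begin{enumerate}
\item[(A1)] $P$ embeds in $G$, and $G$ is hyperbolic relative to $P$.
\item[(A2)] $G$ is torsion-free.
\item[(A3)] $P\neq G$.
\item[(A4)] $X$ generates $G$.
\end{enumerate}
\end{defi}

\begin{lemm}\label{step}
Let $R$ be admissible for $P$, let $g\in F(X)$, and let $1\ne a\in P$. Let $P'\ge P$ be a torsion-free group with a finite generating set $Y'\supseteq Y$. Then there is a set $R'\supseteq R$, admissible for $P'$, such that in $G(P',R')$ the element $g$ is conjugate into $P'$ and the normal closure of $a$ is the whole group.
\end{lemm}

\begin{proof}
Put $G=G(P,R)$ and $G_1=G*_PP'$. If $g$ is conjugate into $P'$ in $G_1$, let $G_2=G_1$. Otherwise let $\langle e\rangle$ be the maximal cyclic subgroup of $G_1$ containing $g$, and let $G_2=\langle G_1,t\mid t^{-1}et=a\rangle$. In both cases $G_2$ is finitely generated and torsion-free, it is hyperbolic relative to $P'$ by (R3), and $g$ is conjugate into $P'$.

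Let $H\le G_2$ be the normal closure of $a$ \emph{in $G$}. Choose $f\in G\setminus P$ and put $b=f^{-1}af\in H$. By (R1), $b\notin P$. Since $G\cap P'=P$, we have $b\notin P'$. By (R1) applied to $G_2$, the elements $a$ and $b$ do not commute, so $H$ is not cyclic. By (R2), $ba^n\in H$ is hyperbolic in $G_2$ for large $n$.

Apply (R4) to $H$ and a finite generating set $T$ of $G_2$. The resulting quotient $\overline G$ equals $\eta(H)$. Hence it is generated by $X$ and is the normal closure of $a$. It contains a hyperbolic element, so $\overline G\ne P'$. Being hyperbolic relative to $P'$, it has a finite relative presentation $G(P',R')$ on the generators $X$. The relations $R$ hold in $\overline G$, so we may add them to $R'$.
\end{proof}

\subsection{Recognizing admissible presentations}

The area of a null-homotopic edge loop $\gamma$ in a $2$-complex is the least number of cells in a van Kampen diagram for $\gamma$. The next lemma is a version of the local-to-global principle of Gromov and Papasoglu \cite{Pap}. We include a proof because our complexes are infinite.

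\begin{lemm}\label{local}
Given integers $C\ge1$ and $\ell\ge2$, one can compute an integer $M$ with the following property. Let $Z$ be a combinatorial $2$-complex whose cells have perimeter at most $\ell$. If $\Area(\gamma)\le C|\gamma|$ for all null-homotopic loops of area at most $M$, then $\Area(\gamma)\le2C|\gamma|$ for all null-homotopic loops.
\end{lemm}

\begin{proof}
Put $q=2C\ell/(2C\ell+1)$ and $r(A)=\ell(\log_{1/q}A+2)$. Choose $M\ge2$ so that
\begin{equation}\label{choiceM}
\tfrac13\sqrt{A/\ell}\ \ge\ 4C\,(2r(A)+1)\qquad\text{for all }A>M .
\end{equation}
We prove by induction on $A=\Area(\gamma)$ that
\begin{equation}\label{strong}
A+\sqrt A\le 2C|\gamma| .
\end{equation}
For $A\le M$ this follows from the hypothesis. Let $A>M$ and let $D$ be a diagram of minimal area for $\gamma$. The square root is subadditive, so by passing to the disc components of $D$ we may assume that $D$ is a topological disc.

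Define the depth of a vertex of $D$ to be its distance to $\partial D$. Let $U_i$ be the union of the closed cells all of whose vertices have depth at least $i$, and let $n_i$ be the number of these cells. Suppose $i\ge\ell$. Every point outside $U_i$ can be joined to $\partial D$ in the complement of $U_i$, by passing through a vertex of depth less than $i$. So the components of $U_i$ are van Kampen diagrams. They are minimal and have fewer than $A$ cells. Each boundary edge of $U_i$ lies on a cell that belongs to $U_{i-\ell}$ but not to $U_i$. The inductive hypothesis therefore gives
$$n_i\le 2C\ell\,(n_{i-\ell}-n_i),\qquad\text{that is,}\qquad n_i\le q\,n_{i-\ell}.$$
Thus $n_{j\ell}=0$ for $j>\log_{1/q}A$, and every vertex has depth at most $r=r(A)$.

For each interior vertex choose an edge leading to a vertex of smaller depth. These edges form a forest. The remaining interior edges are dual to a tree whose vertices are the cells of $D$, and this tree has valence at most $\ell$. Some edge of the tree divides the cells into two parts of sizes $A_1\le A_2$ with $A_1\ge(A-1)/\ell\ge A/(2\ell)$.

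Cut $D$ along the corresponding edge and along the two forest paths from its endpoints to $\partial D$. We obtain two minimal diagrams of areas $A_1$ and $A_2$, with total boundary length at most $|\gamma|+2(2r+1)$. By induction,
$$A+\sqrt{A_1}+\sqrt{A_2}\le 2C|\gamma|+4C(2r+1).$$
On the other hand,
$$\sqrt{A_1}+\sqrt{A_2}-\sqrt A=\frac{2\sqrt{A_1A_2}}{\sqrt{A_1}+\sqrt{A_2}+\sqrt A}\ge\tfrac13\sqrt{2A_1}\ge\tfrac13\sqrt{A/\ell}.$$
Together with \eqref{choiceM}, this proves \eqref{strong}.
\end{proof}

\begin{prop}\label{ce}
Given $Y$ and an algorithm for WP in $P$, one can enumerate the sets $R$ that are admissible for $P$.
\end{prop}

\begin{proof}
We describe a procedure that halts exactly when $R$ is admissible. Write $G=G(P,R)$.

Let $\mathcal H$ be the combinatorial horoball of Groves and Manning \cite[Section 3]{GM} over the Cayley graph of $P$. Its vertices are the pairs $(p,k)\in P\times\N$, and $k$ is called the \emph{level}. Vertical edges join $(p,k)$ to $(p,k+1)$. Horizontal edges join $(p,k)$ to $(p',k)$ whenever $0<|p^{-1}p'|_Y\le2^k$. The $2$-cells have perimeter at most $5$, and each meets at most two consecutive levels. The complex $\mathcal H$ is simply connected and satisfies $\Area(\gamma)\le3|\gamma|$ \cite[Proposition 3.7]{GM}.

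Since $P$ is torsion-free, it acts freely on $\mathcal H$, and $\pi_1(\mathcal H/P)=P$. Attach to $\mathcal H/P$ two loops $x_1,x_2$ at level $0$ and a cell along each word of $R$. The resulting complex $Z$ has fundamental group $G$. It has finitely many cells at each level, and we can list them. All perimeters are bounded by a known number $\ell$.

If $P$ embeds in $G$, then the universal cover $\widetilde Z$ is the cusped complex of the relative presentation. In that case $G$ is hyperbolic relative to $P$ if and only if $\widetilde Z$ satisfies a linear isoperimetric inequality \cite[Theorem 3.25]{GM}.

\smallskip
\emph{Condition} (A1). For $C\ge3$, let $M$ be given by Lemma \ref{local}. Consider the diagrams over $Z$ that are topological discs, have at most $M$ cells, and have a vertex at level $0$. They stay at levels at most $M$, so they form a finite list that we can compute. For each of them, search for a filling of its boundary loop $\gamma$ with at most $C|\gamma|$ cells. Run these searches in parallel for all $C$. If (A1) holds, then for some $C$ they all succeed.

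Conversely, suppose that they all succeed for some $C$. A disc diagram with no vertex at level $0$ lifts to $\mathcal H$, so its boundary $\gamma$ has area at most $3|\gamma|$. Splitting diagrams into disc components, we see that the hypothesis of Lemma \ref{local} holds. Hence
\begin{equation}\label{linear}
\Area(\gamma)\le2C|\gamma|\quad\text{for every null-homotopic loop $\gamma$ in }Z.
\end{equation}
Suppose that some $1\ne p\in P$ is trivial in $G$. For large $k$, the edge from $(1,k)$ to $(p,k)$ projects to a null-homotopic loop of length $1$ in $Z$. By \eqref{linear} it bounds a diagram with at most $2C$ cells. If $k>2C$, this diagram lies in $\mathcal H/P$, and so $p=1$ in $P$, a contradiction. Thus $P$ embeds in $G$, and (A1) follows from \eqref{linear}.

Having found $C$, we can solve WP in $G$, because \eqref{linear} leaves only finitely many diagrams to inspect for each word. We can also compute an integer $\delta\ge1$ such that geodesic triangles in the $1$-skeleton of $\widetilde Z$ are $\delta$-slim. Indeed, the proof of \cite[Theorem III.H.2.9]{BH} gives $\delta$ explicitly in terms of $C$ and $\ell$.

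\smallskip
\emph{Condition} (A2). A finite subgroup $K\le G$ has a vertex orbit $Kv$ of diameter at most $\Delta=4\delta+4$ \cite[Lemma III.$\Gamma$.3.3]{BH}. If the level of $v$ exceeds $\Delta$, then $K$ preserves the horoball containing $v$. It is then conjugate into $P$, and hence trivial. Otherwise the vertex of level $0$ below $v$ has a $K$-orbit of diameter at most $3\Delta$. Then $K$ is conjugate into the finite set $B$ of elements represented by based loops of length at most $3\Delta$ in $Z$. So $G$ is torsion-free if and only if no non-trivial element of $B$ has order at most $|B|$. We can check this.

\smallskip
\emph{Condition} (A3). We must decide whether $x_1,x_2\in P$. Suppose that $x_i=p\in P$. The vertical rays over $1$ and $p$ are geodesics in $\widetilde Z$. They are at distance at most $1$ at level $0$ and at all large levels. Geodesic quadrilaterals are $2\delta$-slim, so the vertex $(1,2\delta+2)$ is joined to the ray over $p$ by a path of at most $2\delta+1$ edges. This path stays between levels $1$ and $4\delta+3$. Hence $|p|_Y\le(2\delta+1)2^{4\delta+3}$, which leaves finitely many equalities to test.

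\smallskip
\emph{Condition} (A4). Search for words over $X$ that are equal in $G$ to the elements of $Y$.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem \ref{embed}]
List the non-trivial elements of $P$ effectively as $p_0,p_1,\ldots$, and put $P_m=\langle p_0,\ldots,p_m\rangle$. List $F(X)$ as $g_0,g_1,\ldots$. The set $R_0=\{x_1^{-1}p_0\}$ is admissible for $P_0$, since $G(P_0,R_0)=F(X)$ and $P_0=\langle x_1\rangle$ is a free factor.

Suppose that $R_m$ is admissible for $P_m$. Search for a set $R_{m+1}\supseteq R_m$ such that
\begin{itemize}
\item $R_{m+1}$ is admissible for $P_{m+1}$;
\item in $G(P_{m+1},R_{m+1})$, the word $g_m$ is conjugate to an element of $P_{m+1}$, and $x_1,x_2$ lie in the normal closure of $p_m$.
\end{itemize}
The first condition is c.e.\ by Proposition \ref{ce}. The second is c.e.\ because the group is recursively presented. By Lemma \ref{step} the search terminates.

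We obtain a computable sequence of groups $G_m=G(P_m,R_m)$, with epimorphisms $G_m\to G_{m+1}$ that fix $X$ and extend the inclusions $P_m\to P_{m+1}$. Let $G$ be their direct limit. It is generated by $X$, recursively presented and torsion-free. It contains $P$, and each $p_m$ can be effectively written as a word over $X$. By construction, every element of $G$ is conjugate into $P$.

Suppose that $f^{-1}pf=p'$ in $G$, where $p,p'\in P\setminus\{1\}$. This equality holds in some $G_m$ with $p,p'\in P_m$, and (R1) gives $f\in P_m$. So $P$ is malnormal.

A non-trivial normal subgroup of $G$ contains some $p_m$, and hence contains $X$. So $G$ is simple. Finally, WP is decidable by Kuznetsov's classical argument. Given $w$, search simultaneously for a proof that $w=1$ and for a proof that $p_0$ lies in the normal closure of $w$. Exactly one of the searches succeeds.
\end{proof}

\subsection{Prescribing the conjugacy classes}

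We now build the group $P$ to which Theorem \ref{embed} will be applied. We keep track of elements up to conjugacy of their powers, as in \cite{O10}, and check that this can be done effectively.

\begin{lemm}\label{countable}
For every c.e.\ equivalence relation $E$ on $\N$ there are a torsion-free computable group $P$ and a computable sequence of non-trivial elements $a_i\in P$ with the following properties. Every non-trivial element of $P$ is conjugate to some $a_i$, and $a_i$ is conjugate to $a_j$ if and only if $i\mathrel Ej$.
\end{lemm}

\begin{proof}
We construct an increasing chain of finitely generated torsion-free groups $Q$. Each contains non-trivial elements $a_0,\ldots,a_m$ for some $m$. Each comes with an algorithm for the power problem (given $g$ and $h$, is $g\in\langle h\rangle$?), which in particular solves WP. Each also comes with a computable function $\kappa$ from the words that are non-trivial in $Q$ to $\{0,\ldots,m\}$, such that:
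\begin{enumerate}
\item[(C1)] if a non-zero power of $g$ is conjugate in $Q$ to a non-zero power of $h$, then $\kappa(g)\mathrel E\kappa(h)$;
\item[(C2)] $\kappa(a_i)\mathrel Ei$ for $i\le m$.
\end{enumerate}
We start with $Q=\langle a_0\rangle\cong\mathbb Z$ and $\kappa=0$. We allow two kinds of extension:
\begin{enumerate}
\item[(i)] $Q'=\langle Q,t\mid t^{-1}ut=v\rangle$, where $u,v\ne1$ and $\kappa(u)\mathrel E\kappa(v)$;
\item[(ii)] $Q'=Q*\langle a_{m+1}\rangle$.
\end{enumerate}
In both cases $Q'$ is torsion-free. The power problem in $Q$ makes reduction and cyclic reduction of words in $Q'$ effective. So we can decide whether an element is \emph{elliptic}, meaning conjugate into a vertex group of the splitting, and if it is we can find a conjugator.

The power problem in $Q'$ is decidable. If $h$ is elliptic, conjugate $g$ and $h$ simultaneously so that $h$ lies in a vertex group, test whether $g$ lies in that group, and solve the problem there. If $h$ is not elliptic, the cyclically reduced length of $h^k$ is at least $|k|$. So $g=h^k$ forces $|k|\le|g|$.

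Define $\kappa'(g)$ as follows. If the algorithm conjugates $g$ to an element $g^*\in Q$, put $\kappa'(g)=\kappa(g^*)$. If it conjugates $g$ to a power of $a_{m+1}$ in case (ii), put $\kappa'(g)=m+1$. If $g$ is not elliptic, put $\kappa'(g)=0$.

To check (C1), note that non-zero powers of a non-elliptic element are non-elliptic. So only elliptic elements need attention, and case (ii) is clear. In case (i), let $g,h\in Q$, and suppose that non-zero powers $g^k$ and $h^l$ are conjugate in $Q'$. If they are conjugate in $Q$, apply (C1) in $Q$. If not, each of them fixes an edge of the Bass--Serre tree at the vertex fixed by $Q$. So each is conjugate in $Q$ to a non-zero power of $u$ or of $v$. Then (C1) in $Q$ and the condition $\kappa(u)\mathrel E\kappa(v)$ give $\kappa(g)\mathrel E\kappa(h)$. The same argument shows that $\kappa'(g)\mathrel E\kappa(g)$ for all non-trivial $g\in Q$, so (C2) persists as well.

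At stage $m$, let $Q_m$ be the current group, which contains $a_0,\ldots,a_m$. Apply (i) to every pair $(a_i,a_j)$ with $i,j\le m$ such that $(i,j)$ appears within $m$ steps of the enumeration of $E$. Then apply (i) to $(w,a_{\kappa(w)})$ for every non-trivial word $w$ of length at most $m$ in the generators of $Q_m$. These extensions are allowed by (C2). Finally apply (ii) to obtain $Q_{m+1}$.

The union $P$ of the chain is computable and torsion-free. Every non-trivial element is conjugate to some $a_i$, and $i\mathrel Ej$ implies that $a_i$ and $a_j$ are conjugate. Conversely, if $a_i$ and $a_j$ are conjugate in $P$, they are conjugate at a finite stage, and (C1) and (C2) give $i\mathrel Ej$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ceer}]
Apply Theorem \ref{embed} to the group $P$ of Lemma \ref{countable}. Every element of $G$ is conjugate into $P$. By malnormality, two elements of $P$ are conjugate in $G$ only if they are conjugate in $P$.
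\end{proof}

\section{Partial algorithms for Dehn's problems}

\subsection{How many conjugacy classes can an algorithm distinguish?}

The following is a variant of Post's construction of a simple set.

\begin{lemm}\label{post}
There is a c.e.\ equivalence relation $E$ on $\N$ with infinitely many classes such that every c.e.\ set of $E$-inequivalent pairs involves only finitely many classes.
\end{lemm}

\begin{proof}
Let $W_0,W_1,\ldots$ be the standard list of c.e.\ subsets of $\N^2$. Start with the equality relation, and enumerate all the $W_e$ simultaneously. Suppose that a pair $(i,j)$ appears in $W_e$, that $e$ has not acted yet, and that the current class of $i$ or of $j$ has least element greater than $2e$. Then $e$ \emph{acts}, by making $i$ and $j$ equivalent. Let $E$ be the resulting equivalence relation.

When $e$ acts, at most one number stops being the least element of its class, and this number exceeds $2e$. So at least $n+1$ of the numbers $0,\ldots,2n$ remain least in their classes forever. Hence $E$ has infinitely many classes.

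If $W_e$ consists of inequivalent pairs, then $e$ never acts. So both entries of every pair in $W_e$ are equivalent to numbers not exceeding $2e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monster}]
Apply Theorem \ref{ceer} to the relation $E$ of Lemma \ref{post}. The resulting group $G$ has infinitely many conjugacy classes. For a word $w\ne1$ we can find, by search, an index $\iota(w)$ such that $w$ is conjugate to $a_{\iota(w)}$.

Let $W$ be any c.e.\ set of non-conjugate pairs of non-trivial elements. Then $\{(\iota(u),\iota(v)):(u,v)\in W\}$ is a c.e.\ set of $E$-inequivalent pairs. So $W$ involves only finitely many conjugacy classes. Since WP is decidable, this applies to the set of pairs of non-trivial elements on which a given partial algorithm answers ``no''. It also applies to the pairs of distinct non-trivial members of a computable list of pairwise non-conjugate elements, so every such list is finite.

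Finally, suppose that CP is decidable on $S$ and that $S$ meets at least two non-trivial classes. Then every non-trivial element of $S$ belongs to a pair of non-trivial elements on which the algorithm answers ``no''. Hence $S$ meets only finitely many classes.
\end{proof}

\subsection{Transversals of normal subgroups}

In this subsection $X$ is any finite set with $d=|X|\ge2$, and $G=F(X)/K$ with $K\ne\{1\}$. By a letter we mean an element of $X^{\pm1}$.

\begin{lemm}\label{pad}
For any letters $\alpha,\beta$ and every sufficiently large even $n$, there is a reduced word in $K$ of length $n$ that begins with $\alpha$ and ends with $\beta$.
\end{lemm}

\begin{proof}
Take a non-empty cyclically reduced word $r\in K$ of even length; a square will do. There are at least four letters. So for each letter $\gamma$ and each $k\ge2$ there is a word $g$ of length $k$, beginning with $\gamma$, such that $grg^{-1}$ is reduced. This gives words $T_\gamma\in K$ of any large even length that begin with $\gamma$ and end with $\gamma^{-1}$. Now take $T_\alpha T_\gamma T_{\beta^{-1}}$ with $\gamma\notin\{\alpha,\beta^{-1}\}$.
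\end{proof}

\begin{prop}\label{transversal}
Let $N$ be a normal subgroup of $G$. Let $S\subseteq F(X)$ be such that any two words of $S$ that are equal in $G/N$ are equal in $G$. Then
$$\limsup_{n\to\infty}\rho_n(S)\le 2/|N|,$$
where the right side is $0$ if $N$ is infinite. If $N$ is non-amenable, then $S$ is strongly negligible.
\end{prop}

\begin{proof}
The elements of $N$ represented by words of even length form a subgroup $N^+$ of index at most $2$ in $N$. Let $B\subseteq N^+$ be finite and non-empty, and fix $x\in X$. Pad representatives on both sides using Lemma \ref{pad}. This gives reduced words $v_b$ representing the elements $b\in B$, all of the same length $m$, and all beginning and ending with $x$.

Cut a reduced word of length $n$ into $k=\lfloor n/(m+1)\rfloor$ blocks of length $m+1$, followed by a remainder. Call a block \emph{marked} if its last $m$ letters form one of the words $v_b$. Call two words \emph{similar} if they have marked blocks in the same positions and agree outside the last $m$ letters of those blocks.

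Replacing one $v_b$ by another keeps a word reduced. So a similarity class with $j$ marked blocks is in bijection with $B^j$, and its words represent the elements
\begin{equation}\label{product}
g_0b_1g_1b_2\cdots b_jg_j,\qquad (b_1,\ldots,b_j)\in B^j,
\end{equation}
for fixed $g_0,\ldots,g_j\in G$. These elements are all equal modulo $N$. Hence the words of $S$ in this class all represent one element of $G$. The proportion of $S$ in the class is therefore at most the largest probability $\mu$ of a single value of \eqref{product}, where the $b_i$ are independent and uniform in $B$.

Generate a uniformly random word of $S_n$ letter by letter. Whatever the previous blocks are, the next block is marked with probability at least $\varepsilon=(2d)^{-(m+1)}$. Indeed, its first letter can be chosen to cancel neither with the preceding letter nor with $x$. So the number $j$ of marked blocks satisfies
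\begin{equation}\label{moment}
\mathbb P(j=0)\le(1-\varepsilon)^k,\qquad
\mathbb E\,\theta^{\,j}\le(1-\varepsilon+\varepsilon\theta)^k\quad(0<\theta<1).
\end{equation}

If $j\ge1$, then fixing $b_2,\ldots,b_j$ shows that $\mu\le1/|B|$. Thus $\rho_n(S)\le1/|B|+(1-\varepsilon)^k$. Since $B$ is an arbitrary finite subset of $N^+$, the first claim follows.

If $N$ is non-amenable, choose $B$ to be symmetric and to generate a non-amenable subgroup of $N^+$. By Kesten's criterion \cite{Kes}, convolution with the uniform measure on $B$ has norm $\theta<1$ on $\ell^2(G)$. Translations are isometries of $\ell^2(G)$, so the distribution of \eqref{product} has $\ell^2$-norm at most $\theta^j$. In particular $\mu\le\theta^j$, and \eqref{moment} gives $\rho_n(S)\le(1-\varepsilon+\varepsilon\theta)^k$. This decays exponentially in $n$.
\end{proof}

\subsection{Where can the Equality Problem be decidable?}

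\begin{proof}[Proof of Theorem \ref{zeroone}]
Since WP is undecidable, $G$ is neither cyclic nor free on $X$. So Proposition \ref{transversal} applies to $G$.

Fix a partial algorithm for EP that halts on $S\times S$. Let $D\subseteq G$ consist of the elements $uv^{-1}$ for which the algorithm declares $u$ and $v$ distinct. Then $1\notin D$, and we can enumerate words representing the elements of $D$. Call a normal subgroup $N$ \emph{hidden} if $N\cap D=\emptyset$. The trivial subgroup is hidden.

Let $N$ be hidden, and let $u,v\in S$ be equal in $G/N$. The algorithm halts on $(u,v)$ and cannot declare them distinct, so $u=v$ in $G$. Thus $S$ and $N$ satisfy the hypothesis of Proposition \ref{transversal}.

Suppose that one of the two assertions of the theorem fails. If $\limsup\rho_n(S)=c>0$, then every hidden subgroup has order at most $2/c$. If $S$ is not strongly negligible and $G$ has no non-trivial amenable normal subgroup, then every hidden subgroup is amenable, and hence trivial. In both cases there is a finite hidden subgroup $N$ of largest possible order. Fix words $n_1=1,n_2,\ldots,n_s$ representing its distinct elements.

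Given a word $w$, search simultaneously for
\begin{itemize}
\item a proof that $w=n_i$ in $G$ for some $i$, and
\item a proof that the normal closure of $\{w,n_1,\ldots,n_s\}$ meets $D$.
\end{itemize}
Both searches are effective because $G$ is recursively presented. If $w\in N$, the first search succeeds and the second does not, and $w=1$ exactly when $i=1$. If $w\notin N$, the first search fails, and the second succeeds by the maximality of $N$; in this case $w\ne1$. This solves WP in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fp}]
The first statement is immediate from Theorem \ref{zeroone}. For the second, let $A$ be a finitely presented group with undecidable WP, and put $G=A*\mathbb Z$. Then WP is undecidable in $G$. Every non-trivial normal subgroup of a non-trivial free product other than the infinite dihedral group contains a non-abelian free subgroup. So the second part of Theorem \ref{zeroone} applies.
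\end{proof}

\begin{rema}
For non-amenable Dehn monsters, the sets with decidable EP are strongly negligible \cite{MO}. In Theorem \ref{zeroone}, non-amenability of $G$ alone would not suffice. Let $A$ be Kharlampovich's finitely presented solvable group with undecidable WP \cite{Kh}, and put $G=A\times F_2$. Let $S$ be the set of words with trivial projection to $A$. Consider the algorithm that answers ``no'' if the projections to $F_2$ differ, and otherwise searches for a proof of equality. It decides EP on $S$. But $A$ is amenable, so $S$ is not strongly negligible by the cogrowth criterion of Grigorchuk and Cohen \cite{Coh}.
\end{rema}

The construction of Section 2 leaves the following question open.

\begin{prob}
Is there a finitely presented group with decidable WP and algorithmically finite conjugation?
\end{prob}

\end{document}
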